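\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Large data convergence to Schwarzschild--Anti-de Sitter for the spherically symmetric Einstein--Klein--Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a spherically symmetric Anti-de Sitter black hole absorbs any self-gravitating Klein--Gordon field satisfying the Dirichlet condition, and settles down exponentially fast to Schwarzschild--Anti-de Sitter. This holds for data of any size and for every field mass above the Breitenlohner--Freedman bound. The main tools are a positive commutator at conformal infinity and a monotonicity formula.
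\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

This article determines the final state of a spherically symmetric Anti-de Sitter (AdS) black hole surrounded by a self-gravitating scalar field of arbitrary size.

With reflecting boundary conditions, no energy escapes through AdS infinity. One therefore expects a black hole to absorb everything around it. For a linear field on a fixed background, this is the content of asymptotic completeness. For the Einstein equations, it means convergence to the Schwarzschild--AdS metric that carries the total mass. We study this question for
\begin{equation}\label{EKG}
\mathrm{Ric}-\tfrac12\mathrm{R}\,g-3g=2\,d\phi\otimes d\phi-\big(|\nabla\phi|_g^2+2V(\phi)\big)g,\qquad \Box_g\phi=V'(\phi),
\end{equation}
where the cosmological constant is normalized to $-3$. The Klein--Gordon case is $V=\frac12\mu\phi^2$, and the Breitenlohner--Freedman bound \cite{BF} reads $\mu>-\frac94$.

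For a massless field without cosmological constant, D.~Christodoulou \cite{Ch87} proved in 1987 that large spherically symmetric black holes settle down to Schwarzschild. M.~Dafermos and I.~Rodnianski \cite{DR05} obtained decay rates in 2005. There the field can radiate to null infinity. In the AdS case, G.~Holzegel and J.~Smulevici established local well-posedness with the Dirichlet condition in 2012 \cite{HS12}. In 2013 they proved that \emph{small} spherically symmetric perturbations of Schwarzschild--AdS decay exponentially when $\mu\ge-2$ \cite{HS13}. This is the closest earlier work. Large data matter, because the numerical study of P.~Bizo\'n and A.~Rostworowski \cite{BR} indicates that even small perturbations of AdS collapse, and a newly formed black hole need not be close to a vacuum solution. To our knowledge, convergence was not known for large data for any $\mu$, nor for small data when $-\frac94<\mu<-2$.

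There are reasons to keep to this model. After adding a Maxwell field, W.~Zheng \cite{Zh} constructed black holes with scalar hair that satisfy the Dirichlet condition. Without symmetry, linear waves decay only logarithmically \cite{HS14}, and C.~Kehle and G.~Moschidis \cite{KM} found weakly turbulent behavior for nonlinear waves on Schwarzschild--AdS.

Our starting point is the proof by G.~Idelon-Riton \cite{IR} of asymptotic completeness for linear Dirac fields on Schwarzschild--AdS. His conjugate operator is $\Gamma x$, where $\Gamma$ is the radial velocity and $|x|$ is the optical distance to conformal infinity. The vanishing of $x$ makes this operator compatible with the boundary condition and compensates for the singular mass term. The commutator is then positive up to a localized error, which he removes by compactness and the absence of eigenvalues. We use the same weight for the nonlinear system \eqref{EKG}. On an ingoing null cone the state consists of the outgoing component alone, and $\Gamma x$ becomes, up to sign, multiplication by $y=1/r\simeq|x|$. The resulting identity is coercive precisely when $\mu>-\frac94$, and it yields both uniqueness and decay. The localized error is not small and no spectral theorem is available, so new arguments are needed to control it.

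To state the results, let $V\in C^\infty(\mathbb R)$ satisfy $V(0)=V'(0)=0$, and let $V'$ grow at most polynomially. We assume one of the following:
\begin{itemize}
\item[(P)] $V\ge0$;
\item[(N)] $V\le0$, and $\phi V'(\phi)\ge-\nu\phi^2$ for some $0<\nu<\frac94$.
\end{itemize}
In case (P) we put $\nu=0$. In both cases $V\ge-\frac\nu2\phi^2$ and $\mu:=V''(0)>-\frac94$. Every Klein--Gordon potential with $\mu>-\frac94$ is covered. We write the metric in ingoing coordinates,
\begin{equation}\label{metric}
g=-e^{2\delta}A\,dv^2+2e^{\delta}\,dv\,dr+r^2d\omega^2,\qquad A=1-\frac{2m}{r}+r^2,
\end{equation}
where $m$ and $\delta$ depend on $(v,r)$. Schwarzschild--AdS corresponds to $\delta=0$ and $m$ constant.

\emph{Admissible data} on the cone $v=0$ consist of a smooth function $\phi_0$ on $[r_0,\infty)$, $r_0>0$, and of the value $m_0=m(0,r_0)$, such that
\begin{equation}\label{data}
|\partial_r^k\phi_0|\le Cr^{-\frac32-k}\ \ (k=0,1,2),\qquad
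\int_{r_0}^\infty r^4\Big(|\phi_0'|^2+|r^2\phi_0''+4r\phi_0'-\mu\phi_0|^2\Big)dr<\infty,
\end{equation}
and $2m_0\ge r_0+r_0^3$. The last condition says that the sphere $r=r_0$ is trapped or marginally trapped. Condition \eqref{data} allows compactly supported data, as well as the Dirichlet fall-off $r^{-3/2-\sqrt{9/4+\mu}}$. The constraints determine the total mass $M=\lim_{r\to\infty}m(0,r)$.

\begin{prop}[Global existence]\label{prop:global}
Admissible data give rise to a unique solution on $[0,\infty)_v\times[r_0,\infty)_r$, in the sense of Definition \ref{def:sol}.
\end{prop}

Let $r_A(v)$ be the largest zero of $A(v,\cdot)$, and define $r_+$ by $r_++r_+^3=2M$.

\begin{theo}[Convergence to Schwarzschild--AdS]\label{thm:main}
For all admissible data there are $C,\beta>0$ such that, for $v\ge0$,
\begin{gather*}
\int_{r_A(v)}^\infty r^4\phi_r^2\,dr+\sup_{r\ge r_A(v)}\Big(r^3\phi^2+r^3|\delta|+|m-M|\Big)\le Ce^{-\beta v},\\
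0\le r_+-r_A(v)\le Ce^{-\beta v}.
\end{gather*}
Moreover, for each $R$ we have $|\phi_r|+|\phi_{rr}|\le C_Re^{-\beta v/2}$ on $r_A(v)\le r\le R$.
\end{theo}

\begin{cor}\label{cor:horizon}
Conformal infinity is future complete. The event horizon lies in $r\ge r_A(v)$ and its radius is $r_++O(e^{-\beta v})$. Thus the estimates above hold up to the event horizon, and the black hole absorbs the entire mass $M$.
\end{cor}

We do not treat potentials that change sign, the endpoint $\mu=-\frac94$, or the formation of the first trapped sphere.

Here is the plan of the article.

Section 2 contains the reduced equations, the bounds that follow from conservation of mass, and the commutator identity.

Section 3 solves the Cauchy problem. We freeze the solution beyond a large radius, and remove this truncation by means of the commutator identity.

Section 4 proves a monotonicity formula, from which we obtain bounds that are uniform in time.

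Section 5 controls the field in a bounded range of $r$. In case (P) the monotonicity formula suffices. In case (N) we propagate the flux through the apparent horizon outwards, and then use an elliptic estimate.

Section 6 combines this with the commutator identity and proves the theorem.

\section{The system in ingoing coordinates}

We first reduce \eqref{EKG} to equations in $(v,r)$. We then show that trapped spheres persist and that the mass is coercive. Finally we rewrite the field equation near infinity, where the commutator identity takes its simplest form.

\subsection{The equations}

Put $c=e^\delta A$, $\psi=r\phi$ and $p=\psi_r=\phi+r\phi_r$. For the metric \eqref{metric}, the system \eqref{EKG} reduces to
\begin{align}
\delta_r&=r\phi_r^2,\label{E1}\\
m_r&=\tfrac12r^2A\phi_r^2+r^2V,\label{E2}\\
m_v&=r^2\phi_v\big(e^{-\delta}\phi_v+A\phi_r\big),\label{E3}\\
2r\,p_v+\partial_r(r^2c\,\phi_r)&=r^2e^\delta V'.\label{E4}
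\end{align}
The angular Einstein equations follow from the Bianchi identity. From \eqref{E1} and \eqref{E2} we get, for any constant $m_*$,
\begin{align}
\partial_r(rc)&=e^\delta\big(1+3r^2-2r^2V\big),\label{rc}\\
\partial_r\big[(m-m_*)e^\delta\big]&=e^\delta\Big[\tfrac12r^2\Big(1-\frac{2m_*}r+r^2\Big)\phi_r^2+r^2V\Big].\label{massid}
\end{align}
The outgoing null rays are the integral curves of $D=\partial_v+\frac c2\partial_r$, and \eqref{E4} is equivalent to
\begin{equation}\label{transport}
Dp=-\tfrac12c_r(p-\phi)+\tfrac12re^\delta V'.
\end{equation}
On $v=0$ we determine $\delta$ from \eqref{E1} with $\delta\to0$ at infinity, and $m$ from \eqref{E2}. By \eqref{massid} and \eqref{data}, the limit $M$ is finite.

\begin{defi}\label{def:sol}
A \emph{solution} is a triple $(\phi,m,\delta)$ on $[0,T)\times[r_0,\infty)$ that attains the data and has the following properties. It is $C^1$, together with all its $r$-derivatives, and satisfies \eqref{E1}--\eqref{E4}. The integral $\int r^4\phi_r^2\,dr$ is locally bounded in $v$. For each $v$, $(\phi,m,\delta)\to(0,M,0)$ as $r\to\infty$.

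A \emph{truncated solution} of radius $R$ is a triple that attains the data, is smooth and solves \eqref{E1}--\eqref{E4} for $r\le R$, and is independent of $v$ for $r\ge R$.
\end{defi}

The rest of this section applies to both kinds of solution. Note that $\delta\le0$, that $\delta$ increases with $r$, and that
\begin{equation}\label{sob}
r^3\phi(v,r)^2\le\frac13\int_r^\infty\rho^4\phi_r(v,\rho)^2\,d\rho .
\end{equation}

\subsection{The mass and the apparent horizon}

\begin{lem}\label{lem:trap}
If $A(v_1,\rho)\le0$, then $A(v,\rho)\le0$ for all $v\ge v_1$. Hence $r_A$ is nondecreasing. Moreover, as long as $v\ge v_1$, an outgoing ray stays in $r\le\rho$ when traced forwards from there, and stays in $r\ge\rho$ when traced backwards from there.
\end{lem}

\begin{proof}
By \eqref{E3}, $A_v=-2re^{-\delta}\phi_v^2-2r\phi_v\phi_rA$. This gives the first claim. The statement about rays follows by comparison for the equation $dr/dv=c/2$.
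\end{proof}

For $\rho\ge r_0$ let $\Theta_\rho(r)=\int_\rho^r3s^2e^{\delta(v,s)}ds$. Since $\delta$ increases, $\Theta_\rho\le e^\delta(r^3-\rho^3)$. If $u\to0$ at infinity and $\int r^4u_r^2\,dr<\infty$, then $3\int_\rho^\infty r^2e^\delta u^2=-2\int_\rho^\infty\Theta_\rho uu_r$. The Cauchy--Schwarz inequality and $\Theta_\rho^2\le r^3e^\delta\Theta_\rho$ give the Hardy inequality
\begin{equation}\label{hardy}
\int_\rho^\infty r^2e^\delta u^2\,dr\le\frac49\int_\rho^\infty r\,\Theta_\rho\,u_r^2\,dr .
\end{equation}
The same inequality holds with $\delta$ replaced by $0$.

Write $M_\rho=\frac12(\rho+\rho^3)$. The next lemma combines the integrating factor $e^\delta$, used for instance in \cite{HHM}, with a Hardy inequality as in \cite{HS13}.

\begin{lem}\label{lem:mass}
For all $v$ and all $\rho\ge r_0$,
\[
M-M_\rho\ge-\tfrac12\rho\,c(v,\rho)+\tfrac12\big(1-\tfrac49\nu\big)\int_\rho^\infty e^\delta r(r^3-\rho^3)\phi_r^2\,dr .
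\]
In particular $r_A\le r_+$, and the nonincreasing function $E(v)=M-M_{r_A(v)}$ satisfies
\begin{equation}\label{Ecoer}
E\ge\tfrac12\big(1-\tfrac49\nu\big)\int_{r_A}^\infty e^\delta r(r^3-r_A^3)\phi_r^2\,dr .
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{massid} over $[\rho,\infty)$ with $m_*=M_\rho$. At $r=\rho$ we have $(m-M_\rho)e^\delta=-\frac12\rho c$. Also $r^2(1-2M_\rho/r+r^2)\ge r(r^3-\rho^3)$ for $r\ge\rho$. It remains to use $V\ge-\frac\nu2\phi^2$ and \eqref{hardy}.
\end{proof}

\begin{lem}\label{lem:rough}
There are $r_1\ge r_++1$ and $C$, depending only on $V$, $r_0$ and $M$, such that for all $v$:
\begin{enumerate}
\item[(i)] $\int_{r_1}^\infty r^4\phi_r^2\,dr\le C$, and for $r\ge r_1$ we have $e^\delta\ge\frac12$ and $\frac12r^2\le A\le2r^2$;
\item[(ii)] on $[r_0,r_1]$ we have $|\phi|\le C(1+|\delta|^{1/2})$ and $|c|+|c_r|+e^\delta|V'|\le C$.
\end{enumerate}
Statement (ii) holds on any bounded interval $[r_0,R']$, with $C$ depending also on $R'$.
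\end{lem}

\begin{proof}
Since $c(v,r_0)\le0$, Lemma \ref{lem:mass} with $\rho=r_0$ bounds both $|c(v,r_0)|$ and $\int_{2r_0}^\infty e^\delta r^4\phi_r^2$. Hence $1-e^{\delta}=\int_r^\infty e^\delta s\phi_r^2\,ds\le Cr^{-3}$ for $r\ge2r_0$. For large $r$ this gives $e^\delta\ge\frac12$ and the integral bound. Then \eqref{sob}, \eqref{hardy} and \eqref{massid} with $m_*=0$ give $|\phi|\le Cr^{-3/2}$ and $|m|\le C$ for large $r$. This proves (i).

For $r\le r_1$, the Cauchy--Schwarz inequality and \eqref{E1} give $|\phi(v,r)|\le|\phi(v,r_1)|+C|\delta(v,r)|^{1/2}$. Since $V$ and $V'$ grow polynomially, $e^\delta(|V|+|V'|)\le C$. The bounds on $c$ and $c_r$ now follow from \eqref{rc}. The same argument applies with $R'$ in place of $r_1$.
\end{proof}

\subsection{The equation near conformal infinity}

Let
\[
y=1/r,\qquad y_0=1/r_0,\qquad w=\psi_y,\qquad a=y^2c,\qquad b=2+\mu>-\tfrac14 .
\]
By \eqref{sob}, $\psi$ vanishes at $y=0$. For $0<\gamma\le1$ we therefore have Hardy's inequality
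\begin{equation}\label{hardy2}
\int_0^\eta y^{\gamma-3}\psi^2\,dy\le\frac4{(2-\gamma)^2}\int_0^\eta y^{\gamma-1}w^2\,dy .
\end{equation}
An integration by parts, and \eqref{hardy2} with $\gamma=1$, give
\begin{equation}\label{norms}
\int_0^\eta w^2\,dy\le\int_{1/\eta}^\infty r^4\phi_r^2\,dr\le9\int_0^\eta w^2\,dy .
\end{equation}
Equation \eqref{E4} becomes
\begin{equation}\label{weq}
2w_v=(aw)_y-b\,\frac{\psi}{y^2}+F,
\end{equation}
where, with $\phi=y\psi$,
\begin{gather*}
F=(1-e^\delta)\frac{b\psi}{y^2}-e^\delta\Big[2\Big(my-\frac V{y^2}\Big)\psi+\frac{V'(\phi)-\mu\phi}{y^3}\Big],\\
a=e^\delta(1+y^2-2my^3),\qquad a_y=2e^\delta\Big(y-3my^2+\frac Vy\Big),\qquad
\delta=-\int_0^yy^3\Big(w+\frac\psi y\Big)^2dy,\\
me^\delta=M-\int_0^ye^\delta\Big[\frac{1+y^2}2\Big(w+\frac\psi y\Big)^2+\frac V{y^4}\Big]dy .
\end{gather*}
Thus $w$ and $M$ determine all other quantities on a cone. We use a hat for the difference of two solutions.

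\begin{lem}\label{lem:coef}
Let $\eta\le y_0$ and $\|w\|\le K$, where the norm is that of $L^2(0,\eta)$. Then on $(0,\eta]$
\[
|\psi|\le Cy^{1/2},\quad|\delta|\le Cy^3,\quad|m|\le C,\quad|a-1|+y|a_y|\le Cy^2,\quad|F|\le Cy^{-1/2}|\psi| .
\]
For two such states with the same $M$, we have $|\hat a|+y|\hat a_y|\le Cy^3\|\hat w\|$ and $|\hat F|\le C\|\hat w\|$. Here $C$ depends only on $K,V,r_0,M$.
\end{lem}

\begin{proof}
Use $|\psi|\le y^{1/2}\|w\|$ and $\|\psi/y\|\le2\|w\|$ in the formulas above, together with $|V|+|V'-\mu\phi|\le C\phi^2$. For differences, these formulas give in turn $|\hat\psi|\le y^{1/2}\|\hat w\|$, $|\hat\delta|\le Cy^3\|\hat w\|$ and $|\hat m|\le C\|\hat w\|$. The differences of $V$ and of $V'-\mu\phi$ are at most $Cy^{3/2}|\hat\phi|\le Cy^3\|\hat w\|$. The claims follow by substitution.
\end{proof}

Multiplying \eqref{weq} by $h(y)w$ gives the \emph{commutator identity}
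\begin{equation}\label{comm}
\partial_v(hw^2)=\frac12\partial_y\Big(haw^2-\frac{bh\psi^2}{y^2}\Big)-\frac12(h'a-ha_y)w^2+\frac b2\Big(\frac h{y^2}\Big)'\psi^2+hwF .
\end{equation}
It uses only \eqref{weq} and $w=\psi_y$. For $h=y$, the weight of \cite{IR}, the leading bulk term is $-\frac12(w^2+b\psi^2/y^2)$. By \eqref{hardy2} its integral is negative definite, because $b>-\frac14$. Furthermore, the flux at $y=\eta$ is $O(\eta w^2+\psi^2/\eta)$. Its integral over a bounded time interval tends to $0$ along a sequence $\eta\to0$, since $w^2+\psi^2/y^2$ is integrable in $(v,y)$. So for $h=y$ there is no boundary term at infinity.

\section{The Cauchy problem}

We construct truncated solutions by treating \eqref{transport} as a nonlocal transport equation, as Christodoulou did in outgoing coordinates \cite{Ch86}. A stability estimate derived from \eqref{comm} then lets us pass to the limit, and also gives uniqueness.

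\subsection{Truncated solutions}

\begin{lem}\label{lem:trunc}
For each $R\ge r_1$ there is a truncated solution for all $v\ge0$. For each $T$ there is $C_T$, independent of $R$, such that for $v\le T$
\begin{equation}\label{conormal}
\|w\|_{L^2(0,y_0)}\le C_T,\qquad y^{1/2}|w|+y^{3/2}|w_y|\le C_T .
\end{equation}
On each compact set, all $r$-derivatives of $\phi,m,\delta$ are bounded uniformly for large $R$.
\end{lem}

\begin{proof}
Given $p$, we recover $\psi,\delta,m$ by integrating $\psi_r=p$, \eqref{E1} and \eqref{E2} inwards from $r=R$, where their values are prescribed. Then \eqref{transport} is a closed equation for $p$. Extend the initial value of $p$ smoothly to $[r_0/2,R]$. Multiply the speed $c/2$ by a cut-off that vanishes near $r_0/2$ and equals $1$ on $[r_0,R]$. Since $c(v,R)=c(0,R)>0$, backward characteristics do not leave the interval. On bounded subsets of $C^0$, both $c\in C^1$ and the right side of \eqref{transport}, as an element of $C^0$, are Lipschitz functions of $p$. The latter is as smooth as $p$. The usual iteration along characteristics is therefore bounded in $C^1$ and contracts in $C^0$, for a time depending on the $C^1$ norm of the datum. Higher derivatives obey linear equations, so the local solution is smooth.

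On $[r_0,R]$, equations \eqref{E1}, \eqref{E2} and \eqref{E4} give
\[
\partial_r(e^\delta m_v)=r^2c\,\phi_r\phi_{rv}+r^2e^\delta V'\phi_v=\partial_r\big[r^2\phi_v(\phi_v+c\phi_r)\big].
\]
Since $m_v=\phi_v=0$ at $r=R$, \eqref{E3} holds. We thus have a truncated solution, and Section 2 applies to it.

Let $r_1\le R'\le R$. Backward rays stay in $[r_0,R']$, by Lemma \ref{lem:trap} and because $c>0$ at $R'$. On this interval $|\phi|\le C(1+\sup|p|)$. So \eqref{transport} and Lemma \ref{lem:rough} give $|Dp|\le C(1+\sup|p|)$, with $C$ depending on $R'$ but not on $R$. Gronwall's lemma bounds $p$ on $[0,T]\times[r_0,R']$. The equation for $\partial_r^kp$ is linear in $\partial_r^kp$, with coefficients and source controlled by lower derivatives, so all $r$-derivatives are bounded by induction. Taking $R'=R$ gives global existence. Taking $R'=r_1$ and using Lemma \ref{lem:rough}(i) gives the $L^2$ bound in \eqref{conormal}.

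It remains to prove the pointwise bounds for $1/R\le y\le1/r_1$, where $a\ge\frac14$. Put $G=F-b\psi/y^2$. Along the rays $dy/dv=-a/2$ we have
\[
2Dw=a_yw+G,\qquad 2Dw_y=2a_yw_y+a_{yy}w+G_y .
\]
Traced backwards, a ray moves towards larger $y$ until it meets $v=0$ or $y=1/r_1$, where the bounds are known. By Lemma \ref{lem:coef}, $|G|\le Cy^{-3/2}$, and integration gives $|w|\le C_Ty^{-1/2}$. It follows that $|\phi_y|\le C_Ty^{1/2}$, $|\delta_y|\le C_Ty^2$ and $|m_y|\le C_Ty^{-1}$. Hence $|a_{yy}|\le C_T$ and $|G_y|\le C_Ty^{-5/2}$, and a second integration gives $|w_y|\le C_Ty^{-3/2}$.
\end{proof}

\subsection{A stability estimate}

\begin{lem}\label{lem:stab}
Let $0<\gamma\le1$ satisfy $\gamma(2-\gamma)>-4b$. Consider either two truncated solutions of radius $R$ that agree for $r\ge R$, or, if $\gamma=1$, two solutions with the same $M$. Suppose that on $[0,T]$ the corresponding functions $w,\tilde w$ have $L^2(0,y_0)$ norms at most $K$, and that $|\tilde w_y|\le Ky^{-3/2}$. Then
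\[
\sup_{v\le T}\int_0^{y_0}y^\gamma\hat w^2\,dy+\int_0^T\!\!\int_0^{y_0}y^{\gamma-1}\hat w^2\,dy\,dv\le C\int_0^{y_0}y^\gamma\hat w(0,y)^2\,dy,
\]
with $C$ independent of $R$.
\end{lem}

\begin{proof}
Put $n_0^2=\int y^\gamma\hat w^2\,dy$ and $n_1^2=\int y^{\gamma-1}\hat w^2\,dy$. The pair $(\hat\psi,\hat w)$ solves \eqref{weq} with $F$ replaced by $f=\hat a\tilde w_y+\hat a_y\tilde w+\hat F$. By Lemma \ref{lem:coef}, $\|f\|_{L^2}\le Cn_1$.

Integrate \eqref{comm} for this pair, with $h=y^\gamma$. For truncated solutions, the boundary term at $y=1/R$ is nonpositive, since $\hat\psi=0$ and $a>0$ there. For solutions there is no boundary term at $y=0$, as explained after \eqref{comm}. At $y_0$ we have $a\le0$, so the boundary term is at most $C\hat\psi(v,y_0)^2$. By \eqref{hardy2} and the condition on $\gamma$,
\[
\gamma n_1^2+b(2-\gamma)\int y^{\gamma-3}\hat\psi^2\,dy\ge2\theta n_1^2
\]
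for some $\theta>0$. Thus, in integrated form,
\[
\frac d{dv}n_0^2+\theta n_1^2\le Cn_0^2+Cn_0n_1+C\hat\psi(v,y_0)^2 .
\]
Splitting $\int_0^{y_0}\hat w\,dy$ at a small $\eta$ gives $|\hat\psi(v,y_0)|\le C\eta^{1/2}n_1+C_\eta n_0$. We absorb the terms in $n_1$ and apply Gronwall's lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}

Since $b>-\frac14$, we can fix $\gamma<1$ as in Lemma \ref{lem:stab}. Apply the lemma to a truncated solution and its translate in $v$, divide by the square of the increment, and let the increment tend to $0$. This gives
\begin{equation}\label{timeder}
\sup_{v\le T}\int y^\gamma w_v^2\,dy+\int_0^T\!\!\int y^{\gamma-1}w_v^2\,dy\,dv\le C_T\int y^\gamma w_v(0,y)^2\,dy .
\end{equation}
The right side is bounded independently of $R$. Indeed, at $v=0$,
\[
w_y-b\psi/y^2=r^3\big(r^2\phi_0''+4r\phi_0'-\mu\phi_0\big)\in L^2(dy)
\]
by \eqref{data}, and the remaining terms of \eqref{weq} are bounded. From \eqref{timeder} and the formula for $\delta$ we obtain, uniformly in $R$ and $v\le T$,
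\begin{equation}\label{tails}
|\psi_v|\le C_Ty^{\frac{1-\gamma}2},\qquad|\delta_v|\le C_Ty^2,\qquad
\|w(v)-w(0)\|_{L^2(0,\eta)}\le C_T\eta^{\frac{1-\gamma}2}.
\end{equation}

By these bounds, Lemma \ref{lem:trunc} and the equations, all $r$-derivatives of $\phi,m,\delta$ are locally Lipschitz, uniformly for large $R$. They therefore converge locally uniformly along a sequence $R\to\infty$. By \eqref{transport}, so does $\psi_{vr}$. Since $\psi_v$ is uniformly small near $y=0$, it converges locally uniformly too. The same argument applies to $\delta_v$, using \eqref{E1}, and $m_v$ converges by \eqref{E3}. The limit solves \eqref{E1}--\eqref{E4}, has the regularity required in Definition \ref{def:sol}, and satisfies \eqref{conormal}. The last bound in \eqref{tails} and the formula for $me^\delta$ show that $m\to M$ as $y\to0$ uniformly in $R$. Hence the limit is a solution.

Uniqueness follows from Lemma \ref{lem:stab} with $\gamma=1$, taking for $\tilde w$ the solution just constructed. \qed

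\section{A monotonicity formula}

From now on we work with the global solution in the exterior region $\cR=\{r\ge r_A(v)\}$, where $A\ge0$. Constants may depend on $V$, on the data and on radii that have been fixed, but never on time. The mass only controls an energy that degenerates at $r_A$ and is weighted by $e^\delta$. The goal of this section is a uniform bound for the nondegenerate energy
\[
W(v)=\int_{r_A(v)}^\infty r^4\phi_r^2\,dr .
\]

\subsection{The identity}

Set $j=0$ in case (P) and $j=1$ in case (N). Define
\begin{gather*}
S=\tfrac12(1+3r^2),\qquad B=S+\tfrac{1+j}2A,\qquad \xi=e^{-\delta}\phi_v,\qquad J=e^\delta\big(\tfrac12A\phi_r^2-V\big),\\
\Phi=\frac{\phi_r^2}{r^j}+\frac2{(1+j)r^{2+j}}\log\frac BS,\qquad
q=\frac2B\Big(\xi+\frac{A+B}2\phi_r\Big)^2+\frac{(A+B)(B-A)}{2B}\phi_r^2 .
\end{gather*}
The multiplier $\partial_r$ used below is the red-shift multiplier of \cite{DR09}. For static solutions, $J$ is essentially the monotone quantity in Sudarsky's proof of the no-hair theorem \cite{Su}. The logarithm is what makes the bulk term positive for time-dependent solutions.

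\begin{prop}\label{prop:id}
In $\cR$ we have $\Phi\ge r^{-j}\phi_r^2$, $q\ge\frac12r^2\phi_r^2$ and
\begin{equation}\label{mono}
\partial_v\Phi+\partial_r(r^{-j}J)+r^{-1-j}e^\delta(q-jV)=0 .
\end{equation}
\end{prop}

\begin{proof}
Multiply \eqref{E4} by $r^{-2}\phi_r$. This gives
\[
\partial_v\phi_r^2+\partial_r\big(\tfrac12c\phi_r^2\big)+\Big(\frac{c_r}2+\frac{2c}r\Big)\phi_r^2+\frac2r\phi_v\phi_r=\partial_r(e^\delta V)-re^\delta V\phi_r^2 .
\]
By \eqref{rc}, $\frac12c_r=r^{-1}e^\delta(S-\frac12A)-re^\delta V$. The two terms in $V\phi_r^2$ therefore cancel. After multiplication by $r^{-j}$ we are left with
\[
\partial_v(r^{-j}\phi_r^2)+\partial_r(r^{-j}J)+r^{-1-j}e^\delta\big[(A+B)\phi_r^2+2\xi\phi_r-jV\big]=0 .
\]
By \eqref{E3}, $B_v=-(1+j)re^\delta(\xi^2+A\xi\phi_r)$, so that
\[
\partial_v\Big[\frac2{(1+j)r^{2+j}}\log\frac BS\Big]+r^{-1-j}e^\delta\,\frac2B\big(\xi^2+A\xi\phi_r\big)=0 .
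\]
Adding the last two identities and completing the square gives \eqref{mono}.

The bound on $\Phi$ holds because $B\ge S$. In case (N), $B-A=S\ge r^2$. In case (P), \eqref{E2} gives $m\ge M_{r_A}>0$ in $\cR$, so $B-A=m/r+r^2\ge r^2$. This proves the bound on $q$.
\end{proof}

Put $\cL(v)=\int_{r_A(v)}^\infty\Phi\,dr$. A subscript $A$ denotes evaluation at $r=r_A(v)$.

\begin{cor}
For $0\le v_1\le v_2$,
\begin{equation}\label{Lineq}
\cL(v_2)+\frac12\int_{v_1}^{v_2}\!\!\int_{r_A}^\infty r^{1-j}e^\delta\phi_r^2\,dr\,dv\le\cL(v_1)-\int_{v_1}^{v_2}r_A^{-j}e^{\delta_A}V(\phi_A)\,dv .
\end{equation}
\end{cor}

\begin{proof}
Integrate \eqref{mono} over $\cR\cap\{v_1\le v\le v_2,\ r\le R\}$, noting that $-jV\ge0$. We integrate the first term in $v$ first. Since $r_A$ is nondecreasing, each line $r=\mathrm{const}$ meets the region in an interval that starts at $v_1$. If this interval ends before $v_2$, we discard the nonnegative value of $\Phi$ at its endpoint. We integrate the second term in $r$ first, using $J_A=-e^{\delta_A}V(\phi_A)$ and $J(v,R)\ge-CR^{-3}$. Then we let $R\to\infty$.
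\end{proof}

\subsection{Uniform bounds}

\begin{prop}\label{prop:unif}
We have $W\le C$. In $\cR$ we have $C^{-1}\le e^\delta\le1$, $0\le A\le Cr^2$, and
\begin{equation}\label{byW}
r^3\phi^2+r^3|\delta|+|m-M|+E+(r_+-r_A)+\int_{r_A}^\infty r^2\phi^2\,dr\le CW .
\end{equation}
\end{prop}

\begin{proof}
We first show that $\cL$ is bounded. In case (P), \eqref{Lineq} shows that it is nonincreasing.

In case (N), \eqref{rc} shows that $\partial_r(rc)>0$. So $r_A$ is the only zero of $c(v,\cdot)$, and it is a $C^1$ function of $v$. By \eqref{E1} and Lemma \ref{lem:rough},
\[
\int_{r_A}^{\infty}e^\delta\phi_r^2\,dr\ge\frac1{r_1}\int_{r_A}^{r_1}\partial_re^\delta\,dr\ge\frac{\frac12-e^{\delta_A}}{r_1},\qquad
e^{\delta_A}|V(\phi_A)|\le Ce^{\delta_A}(1+|\delta_A|).
\]
If $|\delta_A|$ is large, the first quantity is bounded below and the second is small. So there is $K$ such that, by \eqref{Lineq}, $\cL$ is nonincreasing on every time interval on which $|\delta_A|\ge K$. On the other hand, suppose $|\delta_A|\le K$ at some time. Then $\int_{r_A}^\infty r\phi_r^2\le K$ and $A=ce^{-\delta}\le Ce^Kr^2$, so $\cL\le C_K$ at that time. Hence $\cL\le\max(\cL(0),C_K)$ for all $v$.

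In both cases, $W\le r_1^{4+j}\cL+C\le C$ by Lemma \ref{lem:rough}(i). The bounds on $\phi$, $\delta$ and $\int r^2\phi^2$ follow from \eqref{sob}, \eqref{E1} and \eqref{hardy}. As $\phi$ is bounded, $|V|\le C\phi^2$, and \eqref{massid} with $m_*=0$ gives $|m-M|\le CW$. Finally $E=M-m(v,r_A)$ and $r_+-r_A\le2E$.
\end{proof}

\section{Estimates in a bounded region}

The commutator identity leaves an error supported in a bounded range of $r$. This section controls that error, and so plays the part that compactness and the absence of eigenvalues play in \cite{IR}. For $R\ge r_1$ put
\[
X_R(v)=\sup_{r_A(v)\le r\le R}\big(|p|+|p_r|\big).
\]

\begin{prop}\label{prop:local}
Let $R_0\ge r_1$ and $\theta>0$. There are $R\ge R_0$ and $C$ with the following property. Put $Z=W$ in case (P) and $Z=W+X_R^2$ in case (N). Then for all $0\le v_1\le v_2$,
\begin{align}
Z(v_2)&\le CZ(v_1),\label{L1}\\
\int_{v_1}^{v_2}Z\,dv&\le CZ(v_1)+C\int_{v_1}^{v_2}W\,dv,\label{L2}\\
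\int_{v_1}^{v_2}\!\!\int_{r_A}^{R_0}(\phi^2+\phi_r^2)\,dr\,dv&\le CZ(v_1)+\theta\int_{v_1}^{v_2}W\,dv .\label{L3}
\end{align}
\end{prop}

\subsection{Proof of Proposition \ref{prop:local} in case (P)}

Let $A_M=1-2M/r+r^2$, and let $\cL_\infty=\int_{r_+}^\infty2r^{-2}\log(1+A_M/2S)\,dr$ be the value of $\cL$ on Schwarzschild--AdS. In $\cR$ we have $m\le M$ by \eqref{E2}, so
\[
0\le A-\max(A_M,0)\le2(M-m)/r\le CW .
\]
Since $r_A\le r_+$, it follows that $\int_{r_A}^\infty\phi_r^2\,dr\le\cL-\cL_\infty\le CW$. Now \eqref{Lineq} gives
\begin{equation}\label{Pest}
\int_{r_A(v_2)}^\infty\phi_r(v_2,r)^2\,dr+\int_{v_1}^{v_2}\!\!\int_{r_A}^\infty r\phi_r^2\,dr\,dv\le CW(v_1).
\end{equation}
By \eqref{Ecoer}, $W\le C\int_{r_A}^\infty\phi_r^2+CE$, and $E(v_2)\le E(v_1)\le CW(v_1)$. This proves \eqref{L1}, while \eqref{L2} is trivial.

For $r_A\le r\le R_0\le R$, \eqref{sob} gives $\phi^2\le R^{-3}W+2R\int_{r_A}^R\phi_r^2$. We choose $R$ with $R_0R^{-3}\le\theta$. Then \eqref{L3} follows from \eqref{Pest}. \qed

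\subsection{The red-shift}

The following estimate along outgoing rays is of the type introduced in \cite{DR05}. Its hypothesis always holds in case (N), with $v_0=0$.

\begin{lem}\label{lem:red}
Suppose that $V(\phi)\le1$ in $\cR\cap\{v\ge v_0\}$. There is $\kappa>0$ such that, for each $R\ge r_1$, the function $X_R$ is bounded and
\begin{equation}\label{red}
X_R(v)\le Ce^{-\kappa(v-v_1)}X_R(v_1)+C\int_{v_1}^ve^{-\kappa(v-v')}W(v')^{1/2}\,dv',\qquad v_0\le v_1\le v .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:trap}, backward rays stay in $\cR\cap\{r\le R\}$. By \eqref{rc}, the function $\lambda=c_r+c/r$ satisfies $\lambda\ge2e^\delta\ge4\kappa$, where $\kappa=\frac12\inf_\cR e^\delta$. Equation \eqref{transport} gives
\[
D(p/r)=-\tfrac12\lambda\,p/r+O(|\phi|).
\]
So $p$ is bounded, and hence so are $\phi_r$ and $c_{rr}$. Differentiating \eqref{transport} in $r$ now gives
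\[
D(p_r/r^2)=-\lambda\,p_r/r^2+O(|p|+|\phi|).
\]
For small $\varepsilon>0$, the function $Y=|p|/r+\varepsilon|p_r|/r^2$ therefore satisfies $DY\le-\kappa Y+C|\phi|$ almost everywhere along each ray. We integrate this and use $|\phi|\le CW^{1/2}$.
\end{proof}

\subsection{The time derivative in case (N)}

In case (N) the horizon term in \eqref{Lineq} has the wrong sign. We use instead the growth of the apparent horizon, which controls $\phi_v$ there. To carry this control outwards, we normalize time at the horizon. The equation for the time derivative is then of Volterra type in $r$.

\begin{lem}\label{lem:side}
Assume (N). For each $R\ge r_1$,
\[
\int_{v_1}^{v_2}\!\!\int_{r_A}^Rp_v^2\,dr\,dv\le C\big(W(v_1)+X_R(v_1)^2\big).
\]
\end{lem}

\begin{proof}
Define a new time by $d\tau=e^{\delta_A}dv$. It is comparable to $v$ by Proposition \ref{prop:unif}. Equations \eqref{E1}--\eqref{E4} keep their form if $v$, $\delta$, $c$ are replaced by $\tau$, $\delta-\delta_A$, $e^{-\delta_A}c$. We make this replacement throughout the proof, and write a dot for $\partial_\tau$ at fixed $r$. Then
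\begin{equation}\label{volterra}
\delta=\int_{r_A}^rs\,\phi_r^2\,ds,\qquad rc=\int_{r_A}^re^\delta\big(1+3s^2-2s^2V\big)\,ds .
\end{equation}
In particular $c_r+c/r\ge2$. Differentiating $A(\tau,r_A)=0$ and using \eqref{E3}, we find
\begin{equation}\label{area}
\dot r_A=\frac{2r_A^2\,\dot\phi_A^2}{1+3r_A^2-2r_A^2V(\phi_A)},\qquad\text{so that}\qquad C^{-1}\dot\phi_A^2\le\dot r_A\le C\dot\phi_A^2 .
\end{equation}
Here $\dot\phi_A$ is the value of $\dot\phi$ at $r_A$.

Let $z=\dot p$. By \eqref{transport},
\begin{equation}\label{zeq}
2z+(cp)_r=c_r\phi+re^\delta V' .
\end{equation}
So $z$ is $C^1$, and $|z|\le C(X_R+W^{1/2})\le C$ on $[r_A,R]$, by Lemma \ref{lem:red}. Define
\[
I(\tau,r)=|\dot\phi_A|+\dot\phi_A^2+\int_{r_A}^r|z|\,ds .
\]
We have $r\dot\phi=r_A\dot\phi_A+\int_{r_A}^rz\,ds$ and $r\dot\phi_r=z-\dot\phi$. Differentiating \eqref{volterra} in $\tau$, and using \eqref{area} and the boundedness of $\phi$ and $\phi_r$, we obtain
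\[
|\dot\phi|+|\dot\delta|+|\dot c|+|\dot c_r|\le CI\qquad\text{on }[r_A,R].
\]
Since $p$ and $p_r$ are bounded, differentiation of \eqref{zeq} gives $|2\dot z+(cz)_r|\le C_1I$. Multiply by $e^{-kr}z$, where $k\ge1/r_0$. Then
\[
\partial_\tau(e^{-kr}z^2)+\tfrac12\partial_r(e^{-kr}cz^2)+\tfrac12(c_r+kc)e^{-kr}z^2\le C_1e^{-kr}|z|I,
\]
and $c_r+kc\ge2$.

Let $N(\tau)=\int_{r_A}^Re^{-kr}z^2\,dr$, and integrate the last inequality over $[r_A,R]$. The boundary terms have the favorable sign, because $c(\tau,r_A)=0$, $c(\tau,R)>0$ and $\dot r_A\ge0$. By Young's convolution inequality,
\[
\int_{r_A}^Re^{-kr}|z(r)|\int_{r_A}^r|z(s)|\,ds\,dr\le\frac2kN .
\]
We fix $k\ge8C_1$. Since $z$ is bounded, the other two terms of $I$ contribute at most $\frac14N+C\dot\phi_A^2$. With \eqref{area}, this gives
\[
\dot N+\tfrac12N\le C\dot r_A .
\]
We integrate in $\tau$. At the initial time $N\le C(W+X_R^2)$, and the total increase of $r_A$ is at most $r_+-r_A(v_1)\le CW(v_1)$. Returning to the time $v$ proves the lemma.
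\end{proof}

\subsection{An elliptic estimate in case (N)}

We return to the original normalization of $\delta$ and $c$. The next lemma is a quantitative form of the absence of static hair.

\begin{lem}\label{lem:ell}
Assume (N). Given $R_0\ge r_1$ and $\theta>0$, there are $R\ge R_0$ and $C$ such that, for all $v$,
\[
\int_{r_A}^{R_0}(\phi^2+\phi_r^2)\,dr\le\theta W+C\int_{r_A}^Rp_v^2\,dr .
\]
\end{lem}

\begin{proof}
For $\varepsilon>0$ let $R=R_0e^{1/\varepsilon}$. Let $\chi$ equal $1$ for $r\le R_0$, equal $1-\varepsilon\log(r/R_0)$ on $[R_0,R]$, and vanish for $r\ge R$. Put $u=\chi\phi$. Multiply \eqref{E4} by $\chi^2\phi$ and integrate over $[r_A,\infty)$. Since $c(v,r_A)=0$, we obtain
\[
\int\big(r^2c\,u_r^2+\chi^2r^2e^\delta\phi V'\big)\,dr=\int r^2c\,(\chi')^2\phi^2\,dr+2\int r\chi u\,p_v\,dr .
\]
As $V\le0$, \eqref{rc} gives $rc\ge\Theta_{r_A}$. By \eqref{hardy} and (N), the left side is therefore at least $(\frac94-\nu)\int r^2e^\delta u^2$. By Proposition \ref{prop:unif} and $|r\chi'|\le\varepsilon$, the first term on the right is at most $C\varepsilon^2W$. Hence
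\[
\int_{r_A}^{R_0}\phi^2\,dr\le C\varepsilon^2W+C\int_{r_A}^Rp_v^2\,dr,
\]
with $C$ independent of $\varepsilon$.

Next, integrate \eqref{E4} from $r_A$ to $r\le R_0$. Since $rc\ge e^{\delta_A}(r-r_A)$, this gives
\[
|\phi_r|\le\frac C{r-r_A}\int_{r_A}^r\big(|\phi|+|p_v|\big)\,ds .
\]
The classical Hardy inequality yields $\int_{r_A}^{R_0}\phi_r^2\le C\int_{r_A}^{R_0}(\phi^2+p_v^2)$, again with $C$ independent of $\varepsilon$. It remains to choose $\varepsilon$ small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local} in case (N)}

Take $R$ from Lemma \ref{lem:ell}. That lemma and Lemma \ref{lem:side} give \eqref{L3}. Estimate \eqref{L2} follows from \eqref{red} and Young's convolution inequality.

To prove \eqref{L1}, split the integral defining $W$ at $r_A+\varepsilon$, with $\varepsilon\le1$. On the inner part use $r\phi_r=p-\phi$, and on the outer part use \eqref{Ecoer}. This gives
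\[
W\le C\varepsilon(X_R^2+W)+C\varepsilon^{-1}E .
\]
Let $W_*=\sup_{[v_1,v_2]}W$. On $[v_1,v_2]$ we have $X_R^2\le CX_R(v_1)^2+CW_*$ by \eqref{red}, and $E\le E(v_1)\le CW(v_1)$. For small $\varepsilon$ we conclude that $W_*\le CZ(v_1)$, and then that $X_R(v_2)^2\le CZ(v_1)$. \qed

\section{Convergence to Schwarzschild--Anti-de Sitter}

We now apply the commutator identity to the solution itself. It bounds the time integral of the full energy, with no loss of weight at infinity, up to the error treated in Section 5. As in \cite{HS13}, such a bound implies exponential decay.

\subsection{The positive commutator estimate}

\begin{prop}\label{prop:mourre}
There are $R_0\ge r_1$ and $C_0$ such that, for all $0\le v_1\le v_2$,
\[
\int_{v_1}^{v_2}W\,dv\le C_0W(v_1)+C_0\int_{v_1}^{v_2}\!\!\int_{r_A}^{R_0}(\phi^2+\phi_r^2)\,dr\,dv .
\]
\end{prop}

\begin{proof}
Choose a smooth $h\ge0$ that equals $y$ near $0$ and vanishes for $y\ge1/r_1$. By Lemma \ref{lem:rough}(i), Lemma \ref{lem:coef} applies on $(0,1/r_1]$ uniformly in $v$. Where $h=y$, the bulk terms of \eqref{comm} therefore equal
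\[
-\frac12\Big(w^2+\frac{b\psi^2}{y^2}\Big)+O(y)\Big(w^2+\frac{\psi^2}{y^2}\Big).
\]
Let $\theta_0=\min(1,1+4b)>0$. By \eqref{hardy2}, if $\eta$ is small, the integral of this expression over $(0,\eta)$ is at most $-\frac14\theta_0\int_0^\eta w^2\,dy$. Fix such an $\eta$ and put $R_0=1/\eta$. The integral of the bulk terms over $[\eta,1/r_1]$ is at most $C\int_{r_1}^{R_0}(\phi^2+\phi_r^2)\,dr$. There is no boundary term at $y=0$. Hence
\[
\frac{\theta_0}4\int_{v_1}^{v_2}\!\!\int_0^\eta w^2\,dy\,dv\le\int hw(v_1,y)^2\,dy+C\int_{v_1}^{v_2}\!\!\int_{r_1}^{R_0}(\phi^2+\phi_r^2)\,dr\,dv .
\]
By \eqref{norms}, $\int hw^2\,dy\le CW$ and $W\le9\int_0^\eta w^2\,dy+R_0^4\int_{r_A}^{R_0}\phi_r^2\,dr$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $R_0$ and $C_0$ from Proposition \ref{prop:mourre}, and apply Proposition \ref{prop:local} with $\theta=1/(2C_0)$. After inserting \eqref{L3}, we can absorb the term in $\theta$ and get $\int_{v_1}^{v_2}W\,dv\le CZ(v_1)$. Together with \eqref{L1} and \eqref{L2}, this gives a constant $C_2$ such that
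\[
Z(v_2)+\int_{v_1}^{v_2}Z\,dv\le C_2Z(v_1)\qquad\text{for all }0\le v_1\le v_2 .
\]
In particular $Z(v_2)\le C_2Z(v)$ for every $v\in[v_1,v_2]$. Integrating in $v$ gives $(v_2-v_1)Z(v_2)\le C_2^2Z(v_1)$. So $Z(v+2C_2^2)\le\frac12Z(v)$, and therefore $W\le Z\le Ce^{-\beta v}$ for some $\beta>0$. With \eqref{byW} and Lemma \ref{lem:mass}, this proves the displayed estimates of the theorem.

Since $\phi\to0$ uniformly in $\cR$, the hypothesis of Lemma \ref{lem:red} holds for large $v_0$ in case (P) as well. We decrease $\beta$ so that $\beta<2\kappa$. Then \eqref{red} gives $X_R\le C_Re^{-\beta v/2}$ for each $R$. The last statement follows from $r\phi_r=p-\phi$ and $r\phi_{rr}=p_r-2\phi_r$. \qed

\subsection{Proof of Corollary \ref{cor:horizon}}

The metric $r^{-2}g$ induces $-dv^2+d\omega^2$ on the boundary $y=0$, and $v$ ranges over $[0,\infty)$. So conformal infinity is future complete.

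By Lemma \ref{lem:trap}, an outgoing ray that starts in $r\le r_A(v)$ stays in $r\le r_+$ forever. On the other hand, Theorem \ref{thm:main} gives $A\ge A_M-Ce^{-\beta v}$ in $\cR$. If $C'$ is large, it follows that $c\ge C^{-1}A_M>0$ in the region $r\ge r_++C'e^{-\beta v}$. An outgoing ray that starts in this region stays in it, and reaches $r=\infty$ at a finite value of $v$. The event horizon therefore lies between $r_A(v)$ and $r_++C'e^{-\beta v}$, and $m\to M$ along it. \qed

\begin{thebibliography}{99}

\bibitem{BR} P.~Bizo\'n and A.~Rostworowski. Weakly turbulent instability of anti-de Sitter spacetime. \emph{Phys. Rev. Lett.}, 107:031102, 2011.

\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman. Stability in gauged extended supergravity. \emph{Ann. Phys.}, 144:249--281, 1982.

\bibitem{Ch86} D.~Christodoulou. The problem of a self-gravitating scalar field. \emph{Commun. Math. Phys.}, 105:337--361, 1986.

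\bibitem{Ch87} D.~Christodoulou. A mathematical theory of gravitational collapse. \emph{Commun. Math. Phys.}, 109:613--647, 1987.

\bibitem{DR05} M.~Dafermos and I.~Rodnianski. A proof of Price's law for the collapse of a self-gravitating scalar field. \emph{Invent. Math.}, 162:381--457, 2005.

\bibitem{DR09} M.~Dafermos and I.~Rodnianski. The red-shift effect and radiation decay on black hole spacetimes. \emph{Comm. Pure Appl. Math.}, 62:859--919, 2009.

\bibitem{HHM} T.~Hertog, G.~T.~Horowitz and K.~Maeda. Negative energy in string theory and cosmic censorship violation. \emph{Phys. Rev. D}, 69:105001, 2004.

\bibitem{HS12} G.~Holzegel and J.~Smulevici. Self-gravitating Klein--Gordon fields in asymptotically anti-de Sitter spacetimes. \emph{Ann. Henri Poincar\'e}, 13:991--1038, 2012.

\bibitem{HS13} G.~Holzegel and J.~Smulevici. Stability of Schwarzschild-AdS for the spherically symmetric Einstein--Klein--Gordon system. \emph{Commun. Math. Phys.}, 317:205--251, 2013.

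\bibitem{HS14} G.~Holzegel and J.~Smulevici. Quasimodes and a lower bound on the uniform energy decay rate for Kerr-AdS spacetimes. \emph{Anal. PDE}, 7:1057--1090, 2014.

\bibitem{IR} G.~Idelon-Riton. Scattering theory for the Dirac equation on the Schwarzschild-Anti-de Sitter spacetime. arXiv:1412.0869, 2014.

\bibitem{KM} C.~Kehle and G.~Moschidis. Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes. arXiv:2604.12118, 2026.

\bibitem{Su} D.~Sudarsky. A simple proof of a no-hair theorem in Einstein--Higgs theory. \emph{Class. Quantum Grav.}, 12:579--584, 1995.

\bibitem{Zh} W.~Zheng. Asymptotically anti-de Sitter spherically symmetric hairy black holes. arXiv:2410.04758, 2024.

\end{thebibliography}

\end{document}
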